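\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbE{\mathbb{E}}
\def\id{\mathrm{id}}
\def\Id{\mathrm{Id}}
\def\dd{\mathrm{d}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}
\def\MC{\mathrm{MC}}
\def\Ho{\mathsf{Ho}}
\def\Ch{\mathbf{Ch}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\MM{\mathbf{M}}
\def\VV{\mathbf{V}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cH{\mathcal{H}}
\def\fu{\mathfrak{u}}
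\def\fub{\bar{\mathfrak{u}}}
\def\ft{\mathfrak{t}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\g{\mathfrak{g}}
\def\sk{\vspace{2mm}}

\title{All-order monoidal deformations from shifted Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For $n\geq 2$, an $n$-shifted Poisson structure on a finitely generated semi-free commutative differential graded algebra $A$ is quantized, to all orders in $\hbar$, to an $\bbE_n$-monoidal structure on the dg-category of finitely generated semi-free $A$-dg-modules. The category and its tensor product remain undeformed, and all coherence data are universal expressions in Poisson brackets of matrices. For $n=2$ this extends the first-order deformation of the homotopy $2$-category found by Kemp, Laugwitz and Schenkel. The main step is to compute the cohomology of a dg-algebra of horizontal forests. The same computation proves the acyclicity of the Drinfeld-Kohno $2$-algebra, conjectured by Kemp. It also shows that a $\gamma$-equivariant infinitesimal $2$-braiding integrates to a braided monoidal $2$-category to all orders if and only if it does so to second order, and that this happens precisely when it is totally symmetric and coherent.
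\end{abstract}

\tableofcontents

\section{Introduction and summary}

A theorem of Drinfeld and Cartier \cite{Drinfeld,Cartier} turns an infinitesimal braiding $t$ on a linear category with symmetric braiding $\gamma$ into a braided monoidal deformation to all orders. The new associator is $\Phi(\hbar t_{12},\hbar t_{23})$, for a Drinfeld associator $\Phi$, and the new braiding is $\gamma\,e^{\hbar t/2}$. The proof rests on the four-term relation $[t_{12},t_{13}+t_{23}]=0$, which follows from the naturality of $t$.
\sk

Derived algebraic geometry provides examples in which $t$ is natural only up to homotopy. Calaque, Pantev, To\"en, Vaqui\'e and Vezzosi \cite{CPTVV} proved by abstract methods that an $n$-shifted Poisson structure gives an $\bbE_n$-monoidal deformation of the $\infty$-category of perfect modules. Kemp, Laugwitz and Schenkel \cite{KLS} asked for a concrete construction, with a view towards higher quantum groups. Their main result \cite[Theorem 3.10]{KLS} assigns to a $2$-shifted Poisson structure on a finitely generated semi-free commutative differential graded algebra (CDGA) $A$ an infinitesimal $2$-braiding $t$ on the homotopy $2$-category of finitely generated semi-free $A$-dg-modules. This is a deformation modulo $\hbar^2$. They observed that the four-term relation then fails by a homotopy, and they left the higher orders open.
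\sk

Kemp has since taken the problem further. For infinitesimal $2$-braidings that are totally symmetric and coherent in the sense of Cirio and Faria Martins \cite{CFM}, he obtained a braided monoidal $2$-category modulo $\hbar^3$ \cite{Kemp1}. He verified coherence for $2$-shifted Poisson structures on $L_\infty$-algebras \cite{Kemp3}. Using $2$-holonomy over $\mathbb{C}$, he constructed hexagonators to all orders which satisfy the Breen axiom \cite{Kemp2}, and a candidate pentagonator \cite{Kemp4}. In \cite{Kemp4} the remaining axioms are conditional on the conjecture that the Drinfeld-Kohno $2$-algebra is acyclic. All of these deformations concern the homotopy $2$-category.
\sk

This paper solves the integration problem to all orders, over any field of characteristic $0$. It also removes the truncation to $2$-categories and treats all shifts $n\geq 2$. The idea is to regard the differential of a semi-free module as a matrix $x$ with entries in $A$, and to take Poisson brackets of such matrices. In this language the infinitesimal $2$-braiding of \cite{KLS} is $\{x_1,x_2\}$, and the higher coherences are products of iterated brackets.
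\sk

The content of the paper is as follows. Section \ref{sec:prelim} sets up the calculus of brackets of matrices. In Section \ref{sec:forests} we introduce the dg-algebra $\fu(I)$ of \emph{horizontal forests}, which consists of products of iterated brackets. Theorem \ref{theo:acyclic} shows that it is a resolution of the enveloping algebra of the Drinfeld-Kohno Lie algebra.
\sk

Section \ref{sec:En} contains the main result, Theorem \ref{theo:main}: \emph{for $n\geq 2$, every $n$-shifted Poisson structure on $A$ defines an $\bbE_n$-monoidal deformation of the whole dg-category of finitely generated semi-free $A$-dg-modules, to all orders in $\hbar$, whose coefficients are universal linear combinations of horizontal forests.} The category and its tensor product are not changed, and the first-order term is $\{x_1,x_2\}$.
\sk

In Section \ref{sec:2cat} we return to $2$-categories. Proposition \ref{prop:DK} proves the acyclicity conjectured in \cite{Kemp4}. Theorem \ref{theo:cartier} is a Drinfeld-Cartier theorem with necessary and sufficient hypotheses: \emph{a $\gamma$-equivariant infinitesimal $2$-braiding integrates to all orders if and only if it is totally symmetric and coherent.} By Corollary \ref{cor:Poisson}, this applies to every $t$ from \cite[Theorem 3.10]{KLS}. Section \ref{sec:examples} treats Lie $N$-algebras and exhibits a closed bivector whose first-order deformation does not extend.
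\sk

Several ingredients have antecedents. The use of associators to construct maps out of an $\bbE_2$-operad is due to Bar-Natan \cite{BarNatan} and Tamarkin \cite{Tamarkin}, and for $n\geq 3$ we quote the formality theorem of Fresse and Willwacher \cite{FW}. Our operations on matrices are close to Safronov's Poisson structure on the bar construction \cite{Safronov}. Theorem \ref{theo:acyclic} is a variant of the Koszul property of the Drinfeld-Kohno algebra, which goes back to Kohno \cite{Kohno}, and a related diagram complex for spaces of braids appears in \cite{KKV}. Our proof of it is direct and treats monomials as heaps in the sense of \cite{Viennot}. The existence of \emph{some} $\bbE_n$-monoidal deformation is the result of \cite{CPTVV}. What is new in Theorem \ref{theo:main} is the construction by universal formulas and its identification with \cite{KLS} at first order. We do not prove that the two deformations are equivalent.

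\section{Poisson brackets of matrices}\label{sec:prelim}

\subsection{Homotopy Poisson algebras}

We fix a field $\bbK$ of characteristic $0$ and an integer $n\geq 2$. Gradings are cohomological and $[\,\cdot\,,\,\cdot\,]$ is the graded commutator. The symbol $\pm$ stands for a Koszul sign whose value is not needed.

\begin{defi}
A \emph{homotopy Poisson algebra} is a CDGA $B$ with maps $\ell_m:B^{\otimes m}\to B$ of degree $n+2-(n+1)m$, for $m\geq 2$, which are derivations in each argument and which, together with $\dd$, make $B[n]$ an $L_\infty$-algebra. It is \emph{strict} if $\ell_m=0$ for all $m\geq 3$.
\end{defi}

We write $\{a,b\}:=\ell_2(a,b)$. This bracket is a cocycle of degree $-n$ and satisfies
\begin{equation}\label{eqn:signs}
\{a,b\}=-(-1)^{n+|a||b|}\{b,a\}\quad,\qquad \{a,bc\}=\{a,b\}\,c+(-1)^{(|a|-n)|b|}\,b\,\{a,c\}\quad.
\end{equation}
Let $\pi=\sum_{m\geq 2}\pi^{(m)}$ be an $n$-shifted Poisson structure on a finitely generated semi-free CDGA $A$, as in \cite[Definition 2.6]{KLS}. Then $A$ is a homotopy Poisson algebra: $\ell_m$ is the multiderivation defined by $\pi^{(m)}$, and the Maurer-Cartan equation for $\pi$ is the system of $L_\infty$-relations \cite{Melani,Pridham}. This is all that we use about $(A,\pi)$, so our constructions apply to any homotopy Poisson algebra. One may rescale $\ell_m$ to $c^{m-1}\ell_m$, and for $n=2$ we fix the scale by
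\begin{equation}\label{eqn:normal}
\{a,b\}=(-1)^{|a|+1}\big\langle \pi^{(2)},s^{-1}\dd_{\mathrm{dR}}a\otimes_A s^{-1}\dd_{\mathrm{dR}}b\big\rangle\quad,
\end{equation}
with the pairing of \cite[Subsection 3.2]{KLS}.
\sk

For a finite set $S$, let $\cL(S)$ be the complex of formal composites of the $\ell_m$ with inputs labelled by $S$. It has a basis of rooted trees with leaves $S$, and its differential $\partial$ encodes the $L_\infty$-relations. Let $\bar\cL(S)$ be its quotient for strict algebras. This is a shift of the multilinear part of the free Lie algebra, of dimension $(|S|-1)!$. The map $\cL(S)\to\bar\cL(S)$ is a quasi-isomorphism because the Lie operad is Koszul \cite[Section 13.2]{LV}.
\sk

Given a tree $T$ and a leaf $i$, let $P=P_i(T)$ be the set of vertices on the path from $i$ to the root. For $Q\subseteq P$, let $T_Q$ be obtained from $T$ by removing from this path the vertices of $P\setminus Q$, together with their side branches. Thus $T_P=T$ and $T_\emptyset$ is the identity operation. Applying the derivation property at each vertex of the path gives the Leibniz rule
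\begin{equation}\label{eqn:Leibniz}
T(\dots,ab,\dots)=\sum_{Q\subseteq P}\pm\,T_Q(\dots,a,\dots)\;T_{P\setminus Q}(\dots,b,\dots)\quad,
\end{equation}
where $ab$ is inserted at $i$. Each of the other arguments occurs in exactly one of the two factors.

\subsection{Matrices and semi-free dg-modules}

Let $E_i$, for $i\in I$, be finite-dimensional unital dg-algebras, and put $E_J:=\bigotimes_{i\in J}E_i$ for $J\subseteq I$. We say that the elements of $B\otimes E_J\subseteq B\otimes E_I$ are \emph{supported on $J$}. Elements with disjoint supports commute. A tree is applied to elements $b_j\otimes e_j$ with pairwise disjoint supports entrywise,
\begin{equation}
T(b_1\otimes e_1,\dots,b_s\otimes e_s):=\pm\,T(b_1,\dots,b_s)\otimes e_1\cdots e_s\quad.
\end{equation}
All multilinear identities of $B$ persist for such arguments. So does \eqref{eqn:Leibniz} when $a$ and $b$ have the same support, because $a$ stands to the left of $b$ in every term.
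\sk

Let $\VV$ be a small symmetric strict monoidal model of the category of finite-dimensional graded vector spaces. We denote by $\MM$ the following dg-category. Its objects are pairs $M=(W,x_M)$ with $W\in\VV$ and $x_M\in(A\otimes\End(W))^1$ such that $\dd x_M+x_M^2=0$. The morphisms from $M$ to $M'$ are $A\otimes\Hom(W,W')$, with differential
\begin{equation}\label{eqn:twisted}
f\longmapsto \dd f+x_{M'}f-(-1)^{|f|}f\,x_M\quad.
\end{equation}
The tensor product is $(W\otimes W',x_M+x_{M'})$ and the symmetric braiding $\gamma$ is that of $\VV$. Sending $M$ to $A\otimes W$ with differential $\dd+x_M$ identifies $\MM$ with the symmetric monoidal dg-category of finitely generated semi-free $A$-dg-modules. We write $\MM[[\hbar]]$ for the dg-category with the same objects and with formal power series of morphisms.

\section{Horizontal forests}\label{sec:forests}

This section studies the universal algebra of bracket expressions in Maurer-Cartan elements $x_i$ with pairwise disjoint supports.

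\subsection{Setup and definitions}

\begin{defi}
For a finite set $I$, the graded algebra $\fu(I)$ is generated by symbols $T(x)$ of degree $|T|+|S|$, linear in $T\in\cL(S)$, for all $S\subseteq I$ with $|S|\geq 2$. We call $S$ the \emph{support} of $T(x)$ and $|S|-1$ its \emph{weight}. The relations say that generators with disjoint supports commute in the graded sense. Replacing $\cL$ by $\bar\cL$ defines a quotient $\fub(I)$. For $I=\{1,\dots,r\}$ we write $\fu(r)$ and $\fub(r)$.
\end{defi}

Fix bases of $\cL(S)$ and $\bar\cL(S)$ consisting of trees. A \emph{forest} is a monomial in the corresponding generators, up to the commutation relations. One may picture $I$ as a set of vertical strands, with each tree attached horizontally to the strands in its support. Let $\nu_i$ be the number of trees that meet strand $i$.
\sk

A tree with $s$ leaves and $v\leq s-1$ vertices gives a generator of degree $v+1-n(s-1)\leq 0$. Hence $\fu(I)$ is concentrated in non-positive degrees. Each weight component $\fu(I)_w$ is finite-dimensional. The generators of weight $1$ are the \emph{chords}
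\begin{equation}
t_{ij}:=\{x_i,x_j\}=(-1)^n\,t_{ji}\quad,\qquad |t_{ij}|=2-n\quad.
\end{equation}

\begin{defi}
A \emph{test datum} consists of a homotopy Poisson algebra $B$, finite-dimensional unital dg-algebras $E_i$, and elements $x_i\in(B\otimes E_i)^1$ with $\dd x_i+x_i^2=0$, for $i\in I$. It defines an algebra map $\fu(I)\to B\otimes E_I$, $u\mapsto u(x)$, which sends the symbol $T(x)$ to $T((x_i)_{i\in S})$. For strict $B$ this map factors through $\fub(I)$.
\end{defi}

\begin{lem}\label{lem:faithful}
The forests form a basis of $\fu(I)$, and an element that vanishes on all test data is zero. The same holds for $\fub(I)$ and strict test data.
\end{lem}
\begin{proof}
Let $L$ be the free $\cL$-algebra on cocycles $b_{i,a}$, for $i\in I$ and $a\geq 1$. Let $B=\Sym(L)$, with the brackets extended as multiderivations. Choose a finite-dimensional dg-subcoalgebra $K_i$ of the bar construction $\bigoplus_{p\geq 0}B[1]^{\otimes p}$ that contains the words $[b_{i,1}|\cdots|b_{i,p}]$ for all $p$ up to some large bound. Put $E_i=K_i^\ast$, and let $x_i\in\Hom(K_i,B)=B\otimes E_i$ be the canonical twisting cochain.

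Evaluate $u(x)$, for a forest $u$, on $\bigotimes_i[b_{i,1}|\cdots|b_{i,p_i}]$. The result is zero unless $\nu_i=p_i$ for all $i$. In that case it is $\pm$ the product in $\Sym(L)$ of the trees of $u$, where the $a$-th tree on strand $i$ receives the argument $b_{i,a}$. This product determines the trees and their order along every strand, hence the forest. So distinct forests give linearly independent elements of $\Sym(L)$. For $\fub(I)$ use the free $\bar\cL$-algebra.
\end{proof}

\begin{lem}\label{lem:D}
There is a unique weight-preserving differential $D$ on the algebra $\fu(I)$ such that
\begin{equation}\label{eqn:Dchar}
(Du)(x)=\dd\big(u(x)\big)+\Big[\sum_{i\in I}x_i\,,\,u(x)\Big]
\end{equation}
for all test data. It descends to $\fub(I)$. One has $D=\partial+\sum_i D_i$, where the derivation $D_i$ vanishes on trees not meeting strand $i$ and is otherwise given by
\begin{equation}\label{eqn:Di}
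D_i\,T(x)=\sum_{\emptyset\neq Q\subsetneq P}\pm\,T_Q(x)\,T_{P\setminus Q}(x)\quad,\qquad P=P_i(T)\quad.
\end{equation}
\end{lem}
\begin{proof}
Let $\phi_i$ be the operator obtained from $T$ by inserting $x_j$ at all leaves $j\neq i$. Then $\dd(T(x))$ is the sum of $(\partial T)(x)$ and the terms $-(-1)^{|\phi_i|}\phi_i(x_i^2)$. Expand these by \eqref{eqn:Leibniz}. The summands with $Q=\emptyset$ and $Q=P$ give
\begin{equation}
-x_i\,\phi_i(x_i)-(-1)^{|\phi_i|}\phi_i(x_i)\,x_i=-[x_i,T(x)]\quad.
\end{equation}
They cancel the commutators in \eqref{eqn:Dchar}, and the other summands give \eqref{eqn:Di}. The right-hand side of \eqref{eqn:Dchar} is a square-zero derivation of $B\otimes E_I$. By Lemma \ref{lem:faithful}, $D$ is therefore well defined and square-zero on both algebras.
\end{proof}

In particular $Dt_{ij}=0$. For $k\notin I$, let $\delta_k:\fu(I)\to\fu(I\sqcup\{k\})$ be the derivation of degree $1-n$ given by $\delta_ku=\{x_k,u\}$. Then
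\begin{equation}\label{eqn:delta}
D\,\delta_ku=(-1)^n\Big(\Big[\sum_{i\in I}t_{ki}\,,\,u\Big]-\delta_kDu\Big)\quad.
\end{equation}
To see this, evaluate on a test datum and put $X=\sum_{i\in I}x_i$. From $\dd x_k=-x_k^2$ and \eqref{eqn:signs} one gets $\dd\delta_ku+[x_k,\delta_ku]=(-1)^{n-1}\delta_k\dd u$. The derivation property gives $[X,\delta_ku]=(-1)^{n-1}(\delta_k[X,u]-[\delta_kX,u])$. The sum of these two identities is \eqref{eqn:delta}.
\sk

The next lemma says that forests are closed under substitution. Let $\mathfrak{j}\subseteq\fu(I)$ be the ideal generated by the trees with at least three leaves.

\begin{lem}\label{lem:subst}
Let $T\in\cL(S)$ with $|S|\geq 2$, and let $I_j\subseteq I$, for $j\in S$, be pairwise disjoint. Let each $y_j$ be either a letter $x_a$ with $a\in I_j$, counted with weight $0$, or a non-empty forest in $\fu(I_j)$. Then there is a unique element of $\fu(I)$ whose value on every test datum is $T((y_j(x))_{j\in S})$. Its weight is the sum of the weights of $T$ and the $y_j$. It lies in $\mathfrak{j}$ unless all $y_j$ are letters.
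\end{lem}
\begin{proof}
Uniqueness is Lemma \ref{lem:faithful}. We induct on the total number of factors of the $y_j$. If each $y_j$ is a letter or a single tree, the expression is a single tree, with at most one leaf on each strand. It has at least three leaves unless all $y_j$ are letters.

Otherwise some $y_j$ is a product $yy'$ of non-empty forests, and we apply \eqref{eqn:Leibniz}. Each factor on the right is $y$, or $y'$, or an expression of the same kind with fewer factors. In each summand at least one factor is of the last type, and it lies in $\mathfrak{j}$ by induction. Weights add up in \eqref{eqn:Leibniz}.
\end{proof}

Substituting $\sum_{a\in I_j}x_a$ for $x_j$, for all $j\in J$, defines the \emph{cabling} map $\Delta:\fu(J)\to\fu(\bigsqcup_jI_j)$, and likewise for $\fub$. Empty sets $I_j$ are allowed. By \eqref{eqn:Dchar}, $\Delta$ is a map of dg-algebras.

\subsection{Cohomology}

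The \emph{Drinfeld-Kohno Lie algebra} $\ft_n(I)$ is generated by elements $t_{ij}=(-1)^nt_{ji}$ of degree $2-n$ and weight $1$, subject to
\begin{equation}
[t_{ij},t_{kl}]=0\quad,\qquad [t_{ij},t_{ik}+t_{jk}]=0\quad,
\end{equation}
for pairwise distinct indices. A monomial $t_{l_1k_1}\cdots t_{l_pk_p}$ is \emph{combed} if $k_a<l_a$ for all $a$ and $l_1\leq\dots\leq l_p$.

\begin{theo}\label{theo:acyclic}
Sending chords to the generators $t_{ij}$ and $\mathfrak{j}$ to zero defines surjective quasi-isomorphisms
\begin{equation}
\varepsilon:\ \fu(r)\longrightarrow\fub(r)\longrightarrow U(\ft_n(r))\quad.
\end{equation}
The combed monomials form a basis of $U(\ft_n(r))$.
\end{theo}
\begin{proof}
All filtrations below are finite in each weight.

\emph{Step 1: the first map.} Filter by $\sum_i\nu_i$, which is preserved by $\partial$ and raised by each $D_i$. By Lemma \ref{lem:faithful}, the associated graded map is a direct sum of tensor products of the quasi-isomorphisms $\cL(S)\to\bar\cL(S)$. Hence $\fu(r)\to\fub(r)$ is a quasi-isomorphism.

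\emph{Step 2: the last strand.} Put $z_i:=t_{ri}$ for $i<r$. We claim that the multiplication
\begin{equation}\label{eqn:mu}
\fub(r-1)\otimes\bbK\langle z_1,\dots,z_{r-1}\rangle\longrightarrow\fub(r)\quad,
\end{equation}
which is a cochain map, is a quasi-isomorphism.

Let $S\subseteq\{1,\dots,r-1\}$ with $|S|\geq 2$. For a basis tree $y$ with support $S$ and $i\in S$, let $y^{(i)}$ be obtained by substituting $z_i$ for $x_i$. By the Jacobi identity, $\{x_r,-\}$ acts on Lie words as a derivation, so the $y^{(i)}$ span the generators with support $S\cup\{r\}$. There are $|S|!$ of them, so they form a basis. We use this basis from now on.

Let $p$ count the trees of type $y$ or $y^{(i)}$ in a forest, and filter both sides of \eqref{eqn:mu} lexicographically by $(\nu_r,p)$. The derivation $D_r$ raises $\nu_r$. For $j<r$, the derivation $D_j$ preserves $\nu_r$, and a term of \eqref{eqn:Di} raises $p$ by one unless one of its two factors is $z_j$. Such a factor occurs only if the leaf $r$ is by itself a side branch of the path from $j$ to the root. For $y^{(i)}$ this means $j=i$. The associated graded differential $D^0$ is therefore the derivation with
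\begin{equation}\label{eqn:D0}
D^0y=0\quad,\qquad D^0z_i=0\quad,\qquad D^0y^{(i)}=\pm\,y\,z_i\pm z_i\,y\quad.
\end{equation}
On the source of \eqref{eqn:mu} the associated graded differential is zero.

Let $Y$ be the algebra $\fub(r-1)$ with zero differential, and let $N\subseteq(\fub(r),D^0)$ be the complex of $Y$-bimodules on which $\nu_r=1$. No defining relation involves two generators that meet strand $r$. Hence $(\fub(r),D^0)$ is the tensor algebra of $N$ over $Y$. Write $N=N'\oplus N''$, where $N'$ is spanned by the forests containing some $z_i$ and $N''$ by those containing some $y^{(i)}$.

Fix an index $i$ and a forest $H\in Y$ with $q$ trees on strand $i$. Inserting $z_i$ into one of the $q+1$ gaps on this strand gives forests $H_0,\dots,H_q\in N'$, with $H_q=\pm Hz_i$. Replacing the $a$-th tree $y$ on this strand by $y^{(i)}$ gives forests $H^{(1)},\dots,H^{(q)}\in N''$. As $H$ and $i$ vary, these form a basis of $N$. By \eqref{eqn:D0},
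\begin{equation}
D^0H^{(a)}=\pm H_{a-1}\pm H_a\quad.
\end{equation}
It follows that $D^0$ is injective on $N''$ and that
\begin{equation}
N=\Big(\bigoplus_{i<r}Yz_i\Big)\oplus\big(N''\oplus D^0N''\big)
\end{equation}
as complexes of left $Y$-modules. Each $Yz_i$ is free of rank one, and the last summand is contractible. So $\bigoplus_iC\,z_i\to C\otimes_YN$ is a quasi-isomorphism for every complex $C$ of right $Y$-modules. Taking for $C$ the tensor powers of $N$, we find by induction on $\nu_r$ that the associated graded of \eqref{eqn:mu} is a quasi-isomorphism. This proves the claim.

\emph{Step 3: conclusion.} By induction on $r$, the combed monomials form a basis of the cohomology of $\fub(r)$. Grade $\fub(r)$ by giving a generator with support $S$ the \emph{excess} $|S|-2$. Then $D$ lowers the excess by one, and we have shown that the cohomology is concentrated in excess $0$. The part of excess $0$ is generated by chords, subject to $[t_{ij},t_{kl}]=0$. The generators of excess $1$ are spanned by the $\delta_kt_{ij}$, and $D\delta_kt_{ij}=\pm[t_{ij},t_{ik}+t_{jk}]$ by \eqref{eqn:delta}. So the cohomology in excess $0$ is $U(\ft_n(r))$.
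\end{proof}

\section{\texorpdfstring{$\bbE_n$}{En}-monoidal deformations}\label{sec:En}

We now assemble the algebras $\fu(r)$ into a simplicial operad and let it act on modules.

\subsection{Setup and definitions}

An \emph{$\bbE_n$-operad} is a simplicial operad, with a point in arity $0$, that is weakly equivalent to the little $n$-discs operad. For a dg-category $\DD$, let $\mathsf{B}\DD$ be its bar construction, a coaugmented dg-cocategory with the same objects. An \emph{$A_\infty$-multifunctor} of arity $r$ on $\DD$ is a morphism $(\mathsf{B}\DD)^{\otimes r}\to\mathsf{B}\DD$ of coaugmented dg-cocategories \cite{BLM}. These form an operad under composition.

\begin{defi}\label{def:Omonoidal}
Let $\cO$ be a simplicial operad. An \emph{$\cO$-monoidal structure} on a dg-category $\DD$ consists of:
\begin{itemize}
\item[(i)] a simplicial dg-category $\DD_\bullet$ with $\DD_0=\DD$, all of whose simplicial operators are quasi-equivalences;
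\item[(ii)] for each $k$, an action of the operad $\cO_k$ of $k$-simplices on $\DD_k$ by unital $A_\infty$-multifunctors, compatible with the simplicial operators.
\end{itemize}
For an $\bbE_n$-operad $\cO$ we speak of an \emph{$\bbE_n$-monoidal structure}.
\end{defi}

Since $\DD_\bullet$ is homotopically constant, a $k$-simplex of $\cO(r)$ acts as a family of $r$-ary functors on $\DD$ parametrized by $\Delta^k$. No truncation is involved.
\sk

Let $\Omega_k$ be the CDGA of polynomial forms on $\Delta^k$. Let $\MC_k(\ft_n(r))$ be the set of Maurer-Cartan elements of $\prod_w\Omega_k\otimes\ft_n(r)_w$, as in \cite{Hinich}. Cabling and inclusion of strands make $\ft_n$ an operad in Lie algebras. Hence $\MC_\bullet(\ft_n)$ is a simplicial operad, with composition
\begin{equation}\label{eqn:MCcomp}
F\circ(G_1,\dots,G_r)=\Delta F+G_1+\dots+G_r\quad.
\end{equation}

\begin{defi}
A \emph{formality morphism} is a map of simplicial operads $\varphi:\cR\to\MC_\bullet(\ft_n)$, where $\cR$ is an $\bbE_n$-operad, with the following normalization. In arity $2$, the weight $1$ part of $\varphi$ is $\omega\otimes t_{12}$ for a closed $(n-1)$-form $\omega$ on $\cR(2)\simeq S^{n-1}$, and we require $\int\omega=\pm1$.
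\end{defi}

Formality morphisms exist. For $n\geq 3$, Fresse and Willwacher \cite[Theorems A and B]{FW} construct an $\bbE_n$-operad $\cR$ and an operad map $\cR\to\MC_\bullet(\ft_n)$, defined over $\mathbb{Q}$, which is a rational equivalence in each arity. In particular $\int\omega\neq 0$. We extend scalars to $\bbK$ and rescale the $t_{ij}$.
\sk

For $n=2$, every Drinfeld associator $\Phi$ over $\bbK$ gives one, and such $\Phi$ exist \cite{Drinfeld}. Indeed, $\Phi$ defines a map from the operad $\mathsf{PaB}$ of parenthesized braids to the operad of prounipotent groups $\exp\ft_2$. It sends the associator to $\Phi(t_{12},t_{23})$ and the braiding to $e^{t_{12}/2}$. Moreover, the nerve $\mathsf{N}\mathsf{PaB}$ is an $\bbE_2$-operad. See \cite{BarNatan} and \cite[Chapters I.6 and I.10]{Fresse} for these facts.

Write a flat connection on $\Delta^k$ as $-\dd g\,g^{-1}$ and take its holonomies along the edges. This defines an operad map $\MC_\bullet(\ft_2)\to\mathsf{N}\exp\ft_2$. It is a trivial fibration, being the quotient by $\exp\ft_2(r)$ of the surjective homomorphism of contractible simplicial groups that evaluates $g$ at the vertices. We take
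\begin{equation}\label{eqn:R2}
\cR:=\mathsf{N}\mathsf{PaB}\times_{\mathsf{N}\exp\ft_2}\MC_\bullet(\ft_2)\quad,
\end{equation}
with $\varphi$ the second projection.

\subsection{The operad of universal formulas}

Let $\cE(r)_k$ be the set of series $F=\sum_{w\geq 1}F_w$, with $F_w\in(\Omega_k\otimes\fu(r)_w)^1$, such that
\begin{equation}\label{eqn:MC}
(\dd+D)F+F^2=0\qquad\text{and}\qquad\varepsilon(F_w)\in\Omega_k\otimes\ft_n(r)\quad\text{for all }w\quad.
\end{equation}
Since $\fu(r)$ has no elements of positive degree, $F$ vanishes at the vertices of $\Delta^k$.
\sk

Consider test data whose algebra is $B=(\Omega_k\otimes B_0)[[\hbar]]$, where $B_0$ is a homotopy Poisson algebra and the brackets are extended $\Omega_k[[\hbar]]$-multilinearly. For these we put
\begin{equation}\label{eqn:sharp}
F^\sharp(x_1,\dots,x_r):=\sum_{i=1}^rx_i+\sum_{w\geq 1}\hbar^w\,F_w(x)\ \in\ B\otimes E_1\otimes\dots\otimes E_r\quad.
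\end{equation}
By Lemma \ref{lem:faithful}, $F^\sharp$ determines $F$. By \eqref{eqn:Dchar}, the first condition in \eqref{eqn:MC} holds if and only if all values of $F^\sharp$ are Maurer-Cartan elements.

\begin{propo}\label{prop:operad}
The rule $\big(F\circ(G_1,\dots,G_r)\big)^\sharp=F^\sharp(G_1^\sharp,\dots,G_r^\sharp)$ makes $\cE$ a simplicial operad. The map $\varepsilon:\cE\to\MC_\bullet(\ft_n)$ is a morphism of operads and a trivial Kan fibration in each arity.
\end{propo}
\begin{proof}
The values of the $G_j^\sharp$ are Maurer-Cartan elements with disjoint supports. They form a new test datum, so the composite is defined and its values are Maurer-Cartan elements. Expand it multilinearly and apply Lemma \ref{lem:subst}. This shows that it equals $H^\sharp$ for a unique series $H$, which is natural in $\Omega_k$ and satisfies $H\equiv\Delta F+\sum_jG_j$ modulo $\mathfrak{j}$. Hence $H$ satisfies \eqref{eqn:MC}, and $\varepsilon$ intertwines the composition with \eqref{eqn:MCcomp}. The operad axioms hold because they hold for the composition of the maps $F^\sharp$.

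Now suppose that $F$ is given on $\partial\Delta^k$ and that $\varepsilon(F)$ is extended to $\Delta^k$. We extend $F$ by induction on the weight. The restriction $\Omega_k\to\Omega(\partial\Delta^k)$ and $\varepsilon$ are surjective, so there is an $F_w'$ with the prescribed restriction and the prescribed image under $\varepsilon$. The element
\begin{equation}
c:=(\dd+D)F_w'+\sum_{a+b=w}F_aF_b
\end{equation}
is a cocycle, by the equations in lower weights. It lies in $\Omega(\Delta^k,\partial\Delta^k)\otimes(\ker\varepsilon)_w$, which is acyclic by Theorem \ref{theo:acyclic}. Subtracting from $F'_w$ a primitive of $c$ in this complex gives $F_w$.
\end{proof}

Let $\mathsf{E}\Sigma$ be the Barratt-Eccles operad, whose $k$-simplices in arity $r$ are the $(k+1)$-tuples of orderings of $\{1,\dots,r\}$. It is contractible in each arity. Given a formality morphism $\varphi$, we define
\begin{equation}\label{eqn:O}
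\cO_\varphi:=\mathsf{E}\Sigma\times\big(\cR\times_{\MC_\bullet(\ft_n)}\cE\big)\quad.
\end{equation}
By Proposition \ref{prop:operad}, the projection $\cO_\varphi\to\cR$ is a weak equivalence. So $\cO_\varphi$ is an $\bbE_n$-operad, and it does not depend on $A$ or $\pi$.

\subsection{Construction from shifted Poisson structures}

Put $A_k:=(\Omega_k\otimes A)[[\hbar]]$. We define a dg-category $\MM_k$ as follows. An object is a pair $(W,x)$. Here $W=(W_0\cong\dots\cong W_k)$ is a chain of isomorphisms in $\VV$, whose terms we identify through these isomorphisms. The element $x\in(A_k\otimes\End(W))^1$ is a Maurer-Cartan element of the form $x=x^0+\hbar x'$, where $x^0\in A\otimes\End(W)$ and $x'$ vanishes at the vertices of $\Delta^k$. The morphisms are $A_k\otimes\Hom(W,W')$, with the differential \eqref{eqn:twisted}. Restricting chains and forms makes $\MM_\bullet$ a simplicial dg-category with $\MM_0=\MM[[\hbar]]$.

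\begin{theo}\label{theo:main}
Let $n\geq 2$, let $\pi$ be an $n$-shifted Poisson structure on a finitely generated semi-free CDGA $A$, and let $\varphi$ be a formality morphism. Then formula \eqref{eqn:sharp} defines an action of the $\bbE_n$-operad $\cO_\varphi$ on $\MM_\bullet$, which is an $\bbE_n$-monoidal structure on $\MM[[\hbar]]$. It has the following properties.
\begin{itemize}
\item[(a)] The vertices of $\cO_\varphi$ act by the undeformed tensor products. Modulo $\hbar$, the action is that of the symmetric monoidal structure of $\MM$.
\item[(b)] The coefficient of $\hbar^w$ in each operation is a finite sum of forests of weight $w$, with coefficients independent of $(A,\pi)$. It involves only $\pi^{(2)},\dots,\pi^{(w+1)}$.
\item[(c)] Modulo $\hbar^2$, the binary operations are $x_1+x_2+\hbar\,\omega\,\{x_1,x_2\}$, where $\omega$ is a closed form of total integral $\pm 1$ on $\cO_\varphi(2)\simeq S^{n-1}$.
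\item[(d)] Let $n=2$ and let $\varphi$ come from a Drinfeld associator $\Phi$. Then the holonomies of $F$ along edges over the associator and the braiding of $\mathsf{PaB}$ are, modulo the image of $D$, equal to $\Phi(t_{12},t_{23})$ and $e^{t_{12}/2}$.
\end{itemize}
\end{theo}
\begin{proof}
We first check Definition \ref{def:Omonoidal}(i). Modulo $\hbar$, a morphism complex of $\MM_k$ is the tensor product of $\Omega_k$ with a morphism complex of $\MM$. By $\hbar$-adic completeness, each vertex functor $\MM_k\to\MM_0$ is therefore a quasi-isomorphism on morphism complexes. It is surjective on objects because the degeneracy is a section. So it is a quasi-equivalence, and all simplicial operators are quasi-equivalences by the two-out-of-three property.

Let $K$ be a finite-dimensional conilpotent coaugmented dg-cocategory, with a chain $W_a$ assigned to each object $a$. Form the convolution dg-algebra
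\begin{equation}
E(K):=\bigoplus_{a,b}\Hom\big(K(a,b),\Hom(W_a,W_b)\big)\quad.
\end{equation}
Morphisms $K\to\mathsf{B}\MM_k$ lying over this assignment correspond to those Maurer-Cartan elements $x\in A_k\otimes E(K)$ whose value $x_a$ on the coaugmentation at $a$ defines an object $(W_a,x_a)$ of $\MM_k$, for each $a$. Indeed, on the coaugmentations the Maurer-Cartan equation reads $\dd x_a+x_a^2=0$. On the rest of $K$ it is the equation of a twisting cochain for the differential \eqref{eqn:twisted}.

Take a $k$-simplex $\big((o_0,\dots,o_k),F\big)$ of $\mathsf{E}\Sigma(r)\times\cE(r)$ and morphisms $K_i\to\mathsf{B}\MM_k$, for $i=1,\dots,r$. The corresponding elements $x_i\in A_k\otimes E(K_i)$ form a test datum. To an object $(a_1,\dots,a_r)$ of $K_1\otimes\dots\otimes K_r$ we assign the following chain. Its $j$-th term is the tensor product of the $j$-th terms of the $W_{a_i}$, taken in the order $o_j$. Its isomorphisms are composed of the given ones and the symmetry of $\VV$. Then $\bigotimes_iE(K_i)\cong E(\bigotimes_iK_i)$, and $F^\sharp(x_1,\dots,x_r)$ is a Maurer-Cartan element of $A_k\otimes E(\bigotimes_iK_i)$. Its value on the coaugmentation is $F^\sharp(x_{a_1},\dots,x_{a_r})$. This defines an object of $\MM_k$, because $F$ vanishes at the vertices. We obtain a morphism
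\begin{equation}
K_1\otimes\dots\otimes K_r\longrightarrow\mathsf{B}\MM_k\quad,
\end{equation}
naturally in the $K_i$. Since $\mathsf{B}\MM_k$ is the filtered union of its finite-dimensional dg-subcocategories, these morphisms assemble into an $A_\infty$-multifunctor. It is unital because all brackets vanish on matrices with constant entries. In arity $0$ it is the unit object $(\bbK,0)$.

By naturality in the $K_i$, composing such multifunctors amounts to composing the maps $F^\sharp$ and the tensor products of chains. The former is the composition of $\cE$, by Proposition \ref{prop:operad}. The latter is the composition of $\mathsf{E}\Sigma$, because $\VV$ is symmetric strict monoidal. The construction is equivariant and commutes with the simplicial operators. Thus $\mathsf{E}\Sigma\times\cE$ acts on $\MM_\bullet$, and we restrict this action to $\cO_\varphi$.

Properties (a) and (b) can be read off from \eqref{eqn:sharp}, since $F$ vanishes at the vertices and $\ell_m$ has weight $m-1$. Property (c) is the normalization of $\varphi$, since $\varepsilon$ is bijective in weight $1$. Property (d) holds by the definition of the fibre products \eqref{eqn:R2} and \eqref{eqn:O}.
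\end{proof}

\begin{rem}
Formula \eqref{eqn:sharp} describes the action on morphisms as well as on objects. For example, up to the suspension signs of the bar construction, the chord $\{x_1,x_2\}$ has the components $\{x_M,x_N\}$, $\{f,x_N\}$, $\{x_M,f'\}$ and $\{f,f'\}$, for objects $M,N$ and morphisms $f,f'$. For $n=2$ the first three make up the infinitesimal $2$-braiding of \cite{KLS}, see \eqref{eqn:tKLS} below. The last one has degree $-2$ and is invisible in the homotopy $2$-category.
\end{rem}

\section{Infinitesimal \texorpdfstring{$2$}{2}-braidings}\label{sec:2cat}

From now on $n=2$. This section treats arbitrary infinitesimal $2$-braidings, whether or not they come from a Poisson structure. It relies on Theorem \ref{theo:acyclic} but not on Section \ref{sec:En}.

\subsection{The Drinfeld-Kohno \texorpdfstring{$2$}{2}-algebra}

Let $\fd(I)$ be the truncation of $\fub(I)$ to degrees $-1$ and $0$,
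\begin{equation}
\fd(I):=\Big(\,\fub(I)^{-1}/D\fub(I)^{-2}\xrightarrow{\ D\ }\fub(I)^0\,\Big)\quad.
\end{equation}
Put $\Gamma_{ijk}:=-\delta_kt_{ij}=\{\{x_i,x_j\},x_k\}$. By \eqref{eqn:delta}, we have $D\Gamma_{ijk}=[t_{ij},t_{ik}+t_{jk}]$ and $D\delta_l\Gamma_{ijk}=R_{ijkl}$, where
\begin{equation}
R_{ijkl}:=[t_{il}+t_{jl}+t_{kl},\Gamma_{ijk}]+[\Gamma_{ijl},t_{ik}+t_{jk}]+[t_{ij},\Gamma_{ikl}+\Gamma_{jkl}]\quad.
\end{equation}

\begin{propo}\label{prop:DK}
The algebra $\fd(I)^0$ is generated by the $t_{ij}=t_{ji}$, subject to $[t_{ij},t_{kl}]=0$. The bimodule $\fd(I)^{-1}$ is generated by the $\Gamma_{ijk}$, subject to the Peiffer relation $(Db)\,b'=b\,Db'$ and
\begin{equation}\label{eqn:DKrel}
\Gamma_{ijk}=\Gamma_{jik}\quad,\quad\Gamma_{ijk}+\Gamma_{jki}+\Gamma_{kij}=0\quad,\quad[t_{lm},\Gamma_{ijk}]=0\quad,\quad R_{ijkl}=0\quad,
\end{equation}
with all indices distinct. The map $D:\fd(I)^{-1}\to\fd(I)^0$ is injective, and its cokernel is $U(\ft_2(I))$.
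\end{propo}
\begin{proof}
A generator of $\fub(I)$ with support $S$ has degree $2-|S|$. This gives the description of $\fub(I)^0$, and it shows that $\fub(I)^{-1}$ is presented by the first three relations in \eqref{eqn:DKrel}. The bimodule $\fub(I)^{-2}$ is generated by the products $bb'$ of elements of degree $-1$ and by the trees $\delta_l\Gamma_{ijk}$, since left-normed brackets span the Lie words. Applying $D$ to these gives the two other relations. The last statement is Theorem \ref{theo:acyclic}.
\end{proof}

\begin{rem}\label{rem:Kemp}
Kemp \cite[Section 1]{Kemp4} uses the generators $\Gamma_{ijk}$ and $\Gamma_{jki}$, for $i<j<k$, together with six relations on four strands due to Cirio and Faria Martins \cite{CFM}. Up to sign, these relations are the vanishing of
\begin{equation*}
R_{1234}\ ,\quad R_{2314}\ ,\quad R_{3421}\ ,\quad R_{2341}\ ,\quad R_{1234}+R_{1243}\ ,\quad R_{1324}+R_{1342}\quad.
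\end{equation*}
They imply all the relations $R_{ijkl}=0$ on these strands. To see this, write $(ijkl)$ for $\delta_l\Gamma_{ijk}$, and recall that the six trees $(1jkl)$ form a basis of the Lie words. The first two relations give $(1234)$ and $(1324)$, and the last two then give $(1243)$ and $(1342)$. Modulo these four trees, $(3421)=\pm(1432)$ and $(2341)=\pm(1432)\pm(1423)$. So $\fd(I)$ is the Drinfeld-Kohno $2$-algebra, and the injectivity of $D$ is the acyclicity conjectured in \cite[Conjecture 1.6]{Kemp4}.
\end{rem}

\subsection{Integration to all orders}

We use the framework of \cite[Appendix A]{KLS}. Let $(\CC,\otimes,1,\gamma)$ be a symmetric strict monoidal category enriched in cochain complexes concentrated in degrees $-1$ and $0$. A \emph{pseudo-natural transformation} $\zeta:F\Rightarrow G$ has components $\zeta_c$ of degree $0$ and homotopies $\zeta(h)$ of degree $-1$, linear in the degree $0$ morphism $h$. Suppressing objects, they satisfy
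\begin{subequations}
\begin{gather}
G(h)\,\zeta-\zeta\,F(h)=\dd\zeta(h)\quad,\qquad G(g)\,\zeta-\zeta\,F(g)=\zeta(\dd g)\quad,\label{eqn:ps1}\\
\zeta(h'h)=\zeta(h')\,F(h)+G(h')\,\zeta(h)\quad,\label{eqn:ps2}
\end{gather}
for $h,h'$ of degree $0$ and $g$ of degree $-1$. Composition is defined by
\begin{equation}\label{eqn:ps3}
(\eta\zeta)_c=\eta_c\,\zeta_c\quad,\qquad(\eta\zeta)(h)=\eta(h)\,\zeta+\eta\,\zeta(h)\quad.
\end{equation}
\end{subequations}
A \emph{modification} $\Xi:\zeta\Rrightarrow\eta$ has components of degree $-1$ with $\dd\Xi=\zeta-\eta$ and $G(h)\Xi-\Xi F(h)=\zeta(h)-\eta(h)$. Throughout, we identify the different orderings of a tensor product $M_I=\bigotimes_{i\in I}M_i$ by means of $\gamma$.
\sk

A \emph{$\gamma$-equivariant infinitesimal $2$-braiding} is a pseudo-natural transformation $t:\otimes\Rightarrow\otimes$ such that
\begin{equation}\label{eqn:infhex}
t_{12}=t_{21}\quad,\qquad t_{1(23)}=t_{12}+t_{13}\quad,\qquad t_{(12)3}=t_{13}+t_{23}
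\end{equation}
as pseudo-natural transformations. Its homotopy $\Gamma_{123}:=t(t_{12}\otimes\id)$ is a modification $[t_{12},t_{13}+t_{23}]\Rrightarrow0$, see \cite[Proposition 3.15]{KLS} and \cite{Kemp4}. Following \cite{CFM}, we call $t$ \emph{totally symmetric} if $t(\gamma\otimes\id)=0$. A totally symmetric $t$ is \emph{coherent} if $\Gamma_{123}+\Gamma_{231}+\Gamma_{312}=0$.
\sk

By a \emph{braided monoidal structure} we mean a strictly unital one in the sense of \cite[Definition 2.25]{Kemp1}, which is a special case of a braided monoidal bicategory \cite[Appendix C]{SP}. It consists of pseudo-natural isomorphisms $\alpha$ and $\sigma$ and of modifications
\begin{equation}\label{eqn:data}
\begin{gathered}
\Pi:\ \alpha_{234}\,\alpha_{1(23)4}\,\alpha_{123}\Rrightarrow\alpha_{12(34)}\,\alpha_{(12)34}\quad,\\
\cH^L:\ \alpha_{231}\,\sigma_{1(23)}\,\alpha_{123}\Rrightarrow\sigma_{13}\,\alpha_{213}\,\sigma_{12}\quad,\qquad
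\cH^R:\ \alpha^{-1}_{312}\,\sigma_{(12)3}\,\alpha^{-1}_{123}\Rrightarrow\sigma_{13}\,\alpha^{-1}_{132}\,\sigma_{23}\quad.
\end{gathered}
\end{equation}
Besides the unit conditions there are five axioms, which are written out in \cite{Kemp4}. Each of them equates two pastings between the same two composites of instances of $\alpha^{\pm1}$ and $\sigma$. The faces of these pastings are whiskerings of cells of three kinds:
\begin{itemize}
\item[(F1)] instances of $\Pi$, $\cH^L$ and $\cH^R$, or their inverses, whose arguments are tensor products;
\item[(F2)] homotopies of $\alpha^{\pm1}$ or $\sigma$, evaluated on an instance of $\alpha^{\pm1}$ or $\sigma$ in one argument;
\item[(F3)] identities that interchange morphisms acting on disjoint tensor factors.
\end{itemize}
We need the precise form of only one of them, the Breen axiom:
\begin{multline}\label{eqn:Breen}
\sigma(\sigma_{12}\otimes\id)+\alpha_{321}\,\sigma(\id\otimes\sigma_{23})\,\alpha_{123}\\
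=\alpha_{321}\big(\sigma_{23}\,\alpha_{231}^{-1}\,\cH^L_{123}-\cH^R_{213}\,\alpha_{213}\,\sigma_{12}\big)
+\big(\sigma_{12}\,\alpha_{312}\,\cH^R_{123}-\cH^L_{132}\,\alpha_{132}^{-1}\,\sigma_{23}\big)\alpha_{123}\quad.
\end{multline}

\begin{defi}
An \emph{integration} of $t$ over $\bbK[[\hbar]]$ or $\bbK[\hbar]/(\hbar^3)$ is a braided monoidal structure on the $\hbar$-adically complete base change of $(\CC,\otimes,1)$ which extends the first-order deformation of \cite{KLS}. This means that, modulo $\hbar^2$, we have $\alpha=\Id$, $\sigma=\gamma(\Id+\frac{\hbar}{2}t)$ and $\Pi=\cH^L=\cH^R=0$.
\end{defi}

\begin{theo}\label{theo:cartier}
For a $\gamma$-equivariant infinitesimal $2$-braiding $t$ on $\CC$, the following are equivalent:
\begin{itemize}
\item[(1)] $t$ is totally symmetric and coherent.
\item[(2)] $t$ has an integration over $\bbK[\hbar]/(\hbar^3)$.
\item[(3)] For every Drinfeld associator $\Phi$ over $\bbK$, there is an integration of $t$ over $\bbK[[\hbar]]$ with $\alpha=\Phi(\hbar t_{12},\hbar t_{23})$ and $\sigma=\gamma\,e^{\hbar t/2}$.
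\end{itemize}
\end{theo}

The implication (1)$\Rightarrow$(2) is due to Kemp \cite{Kemp1}, who also showed that coherence is necessary for his particular hexagonators. To prove (3) we represent $\fd(I)$ in $\CC$. Let $\fe(I)$ be the two-term dg-algebra of pseudo-natural endomorphisms $\xi$ of the $I$-fold tensor product and of modifications $\xi\Rrightarrow0$, whose differential sends such a modification to $\xi$.

\begin{lem}\label{lem:rho}
Let $t$ be totally symmetric and coherent.
\begin{itemize}
\item[(a)] The elements $t_{ij}$ and $\Gamma_{ijk}$ define maps of dg-algebras $\rho:\fd(I)\to\fe(I)$. For $u\in\fd(J)$, the value of $\rho(u)$ on tensor products $(M_{I_j})_{j\in J}$ is $\rho(\Delta u)$.
\item[(b)] For $a\in\fd(J)^0$ and $b\in\fd(I_j)^0$ there is a $c\in\fd(\bigsqcup_{l\in J}I_l)^{-1}$ with $Dc=[b,\Delta a]$ and the following property. The homotopy of $\rho(a)$ at the morphism $\rho(b)$ in the $j$-th argument, possibly composed with a reordering of $M_{I_j}$, is $\rho(c)$.
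\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eqn:infhex} and \eqref{eqn:ps2}, total symmetry implies that the homotopies of $t$ vanish on all reorderings. So for an endomorphism $f$ of $M_I$ of degree $0$, the element $\theta_k(f):=t(f\otimes\id_{M_k})$ does not depend on the ordering of $I$. It is a derivation in $f$ by \eqref{eqn:ps2}. By \eqref{eqn:infhex}, it satisfies $\theta_k(f\otimes\id)=\theta_k(f)\otimes\id$, and replacing $M_k$ by a tensor product $M_K$ replaces $\theta_k$ by $\sum_{k\in K}\theta_k$. We have $\Gamma_{ijk}=\theta_k(t_{ij})$.

For (a) we check the relations of Proposition \ref{prop:DK}. The Peiffer relation holds in every category enriched in two-term complexes, and the components of elements with disjoint supports commute. By \eqref{eqn:ps3} and \eqref{eqn:ps1}, the homotopies of $[t_{ij},t_{kl}]$ have the form $g\otimes\dd g'-\dd g\otimes g'$, which is zero in the truncated tensor product. The symmetry of $\Gamma_{ijk}$ in $i,j$ follows from that of $t_{ij}$, and the cyclic relation is coherence. The second equation in \eqref{eqn:ps1}, for $g=\Gamma_{ijk}$, reads
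\begin{equation}
[\Gamma_{ijk},t_{il}+t_{jl}+t_{kl}]=\theta_l\big([t_{ij},t_{ik}+t_{jk}]\big)=[\Gamma_{ijl},t_{ik}+t_{jk}]+[t_{ij},\Gamma_{ikl}+\Gamma_{jkl}]\quad.
\end{equation}
This is $R_{ijkl}=0$. Compatibility with cabling follows from \eqref{eqn:infhex} for the $t_{ij}$, and from the additivity of $\theta$ for the $\Gamma_{ijk}$. It includes empty tensor products, because \eqref{eqn:infhex} forces $t_{M,1}=0$ and $t(h\otimes\id_1)=0$.

For (b), reorderings contribute nothing. By \eqref{eqn:ps2} and \eqref{eqn:ps3}, the homotopy is a derivation in $b$ and, along $\Delta$, in $a$. The same is true of $[b,\Delta a]$. So we may assume that $a$ is a chord and $b=t_{pq}$. If $a$ does not meet strand $j$, take $c=0$. If $a=t_{jl}$, take $c=\sum_{k\in I_l}\Gamma_{pqk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cartier}]
(1)$\Rightarrow$(3). Complete $\fd(I)$ with respect to the weight, and extend $\rho$ by multiplying the part of weight $w$ by $\hbar^w$. Then $\alpha=\rho(\Phi(t_{12},t_{23}))$ and $\sigma=\gamma\,\rho(e^{t_{12}/2})$. To each composite of instances of $\alpha^{\pm1}$ and $\sigma$ we attach the corresponding product of cablings of $\Phi(t_{12},t_{23})^{\pm1}$ and $e^{t_{12}/2}$ in $\fd(I)^0$, and call it the \emph{lift} of that composite. By Lemma \ref{lem:rho}(a), $\rho$ maps the lift to the composite.

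The defining equations of a Drinfeld associator say that, in each of the three cases in \eqref{eqn:data}, the lifts of the source and the target agree in the completion of $U(\ft_2)$. By Proposition \ref{prop:DK}, their differences are $Dp$, $Dh^L$ and $Dh^R$ for unique elements $p$, $h^L$ and $h^R$ of degree $-1$. We define
\begin{equation}
\Pi:=\rho(p)\quad,\qquad\cH^L:=\rho(h^L)\quad,\qquad\cH^R:=\rho(h^R)\quad.
\end{equation}
These vanish modulo $\hbar^2$ because $\fd(I)^{-1}$ starts in weight $2$.

Every face of an axiom is the image under $\rho$ of an element of $\fd(I)^{-1}$ whose differential is the lift of its source minus the lift of its target. For (F1) this is Lemma \ref{lem:rho}(a), and for (F2) it is Lemma \ref{lem:rho}(b). For (F3) the element is $0$, since elements with disjoint supports commute. This property is preserved by inverting, whiskering and pasting. The two sides of an axiom are thus the images of two elements of $\fd(I)^{-1}$ with the same differential. These elements are equal by Proposition \ref{prop:DK}, so the axiom holds.

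Inserting the unit object corresponds to cabling with an empty set. Since $\Phi(\mathfrak{a},0)=\Phi(0,\mathfrak{b})=1$, this turns $\alpha$ and $\sigma$ into identities and annihilates $Dp$, $Dh^L$ and $Dh^R$. By the injectivity of $D$, it annihilates $p$, $h^L$ and $h^R$. This gives the unit conditions.

(3)$\Rightarrow$(2) is clear, since Drinfeld associators exist over $\bbK$.

(2)$\Rightarrow$(1). Write $\sigma=\gamma(\Id+\frac{\hbar}{2}t+\hbar^2s)$, $\cH^L=\hbar^2\lambda$ and $\cH^R=\hbar^2\mu$. Put $c_{ij|k}:=t(\gamma_{ij}\otimes\id_k)$, regarded as an endomorphism of $M_1\otimes M_2\otimes M_3$. Using $\gamma$-equivariance, the order $\hbar$ term of \eqref{eqn:Breen} reads $c_{12|3}+c_{23|1}=0$. This holds for all triples of objects, so we may permute the indices. We get $c_{12|3}=-c_{23|1}=c_{31|2}=-c_{12|3}$, and hence $t$ is totally symmetric. The order $\hbar^2$ term of \eqref{eqn:Breen} is then
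\begin{equation}
\tfrac14\big(\Gamma_{123}+\Gamma_{231}\big)+s(\gamma_{12}\otimes\id_3)+s(\id_1\otimes\gamma_{23})=\lambda_{123}-\lambda_{132}+\mu_{123}-\mu_{213}\quad.
\end{equation}
Since $\gamma^2=\id$, the rule \eqref{eqn:ps2} shows that each of the two terms containing $s$ changes sign when the indices of its $\gamma$ are exchanged. Now sum over all permutations of $1,2,3$. The terms containing $s$, $\lambda$ and $\mu$ cancel, and what remains is $\Gamma_{123}+\Gamma_{231}+\Gamma_{312}=0$.
\end{proof}

\begin{rem}\label{rem:algorithm}
The elements $p$, $h^L$ and $h^R$ can be computed by rewriting. Commute disjoint chords and use
\begin{equation}
t_{li}\,t_{ij}=t_{ij}\,t_{li}-[t_{li},t_{lj}]+D\Gamma_{ilj}\quad,\qquad i,j<l\quad,
\end{equation}
until all monomials are combed. This terminates: if each chord is labelled by its larger index, a step either raises the sum of the labels or keeps it and removes an inversion. By Theorem \ref{theo:acyclic}, an element in the image of $D$ is rewritten to zero, and the collected $\Gamma$-terms form its unique preimage. For instance, $\Phi=1+\frac1{24}[\mathfrak{a},\mathfrak{b}]+\cdots$ gives $h^L=\frac1{24}(\Gamma_{123}-\Gamma_{132})+\cdots$, in agreement with \cite[Subsection 3.3]{KLS}.
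\end{rem}

Let $\Ho_2(\MM)$ be the homotopy $2$-category of $\MM$, obtained by truncating the morphism complexes to degrees $-1$ and $0$. Inserting \eqref{eqn:normal} into the component formulas of \cite[Remark 3.12]{KLS} shows that the infinitesimal $2$-braiding of \cite[Theorem 3.10]{KLS} is
\begin{equation}\label{eqn:tKLS}
t_{M,N}=\{x_M,x_N\}\quad,\qquad t(h\otimes\id_N)=\{h,x_N\}\quad.
\end{equation}

\begin{cor}\label{cor:Poisson}
For every $2$-shifted Poisson structure on a finitely generated semi-free CDGA $A$ and every Drinfeld associator $\Phi$, the infinitesimal $2$-braiding \eqref{eqn:tKLS} on $\Ho_2(\MM)$ has an integration over $\bbK[[\hbar]]$ with $\alpha=\Phi(\hbar t_{12},\hbar t_{23})$ and $\sigma=\gamma\,e^{\hbar t/2}$.
\end{cor}
\begin{proof}
The matrix $\gamma$ has constant entries, so $\{\gamma,x_N\}=0$ and $t$ is totally symmetric. By \eqref{eqn:tKLS}, $\Gamma_{123}=\{\{x_1,x_2\},x_3\}$, where $x_i=x_{M_i}$. By Lemma \ref{lem:D}, the cyclic sum of these terms is, up to sign, the differential of the morphism $\ell_3(x_1,x_2,x_3)$ of degree $-2$. It therefore vanishes in $\Ho_2(\MM)$, and Theorem \ref{theo:cartier} applies.
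\end{proof}

\section{Examples}\label{sec:examples}

We close with an application to higher Lie algebras and with an example in which integration fails.

\begin{ex}
Let $A$ be the Chevalley-Eilenberg algebra of a finite-dimensional Lie $N$-algebra, so that $\MM$ describes its representations up to homotopy. For an ordinary Lie algebra $\g$ and $\pi\in(\Sym^2\g)^{\g}$, the all-order deformation of \cite[Corollary 4.6]{KLS} is restricted to strict representations. Corollary \ref{cor:Poisson} removes this restriction.

For a string Lie $2$-algebra, the $2$-shifted Poisson structures are listed in \cite[Proposition 4.8]{KLS}, and their quantization to all orders is left open there. They have $\pi^{(m)}=0$ for $m\geq 3$. Theorem \ref{theo:main} and Corollary \ref{cor:Poisson} quantize all of them, including the Heisenberg family of \cite[Example 4.11]{KLS}, by formulas that involve only the binary bracket.
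\end{ex}

\begin{ex}
The first-order construction \eqref{eqn:tKLS} needs only a closed bivector $\pi^{(2)}$, but the higher orders need more. Let $A=\bbK[a,b,c,u]$ with zero differential, $|a|=|b|=|u|=2$ and $|c|=0$. Consider the bivector whose non-zero brackets of generators are $\{a,b\}=u$ and $\{u,c\}=1$, up to antisymmetry. For $z\in\{a,b,c\}$, let $M_z$ be the module of rank $2$ with $x_{M_z}=z\otimes e_z$, where $e_z\neq 0$ is a square-zero matrix of degree $1-|z|$. On $M_a\otimes M_b\otimes M_c$ we find
\begin{equation}
\Gamma_{123}+\Gamma_{231}+\Gamma_{312}=\pm\,\{\{a,b\},c\}\otimes e_a\otimes e_b\otimes e_c=\pm\,1\otimes e_a\otimes e_b\otimes e_c\quad.
\end{equation}
Every exact endomorphism of this module has entries in the ideal $(a,b,c)$. So this element is non-zero in $\Ho_2(\MM)$, and $t$ is not coherent. By Theorem \ref{theo:cartier}, the first-order deformation has no extension to order $\hbar^2$, for any choice of associator, braiding, pentagonator and hexagonators. The weight $3$ component of the Maurer-Cartan equation for $\pi$ therefore cannot be dropped from Corollary \ref{cor:Poisson}.
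\end{ex}

\end{document}
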